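\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

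\title{\scshape Explosive appearance of cores on the cubic lattice and for isotropic convex neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the vertices of a three-dimensional discrete torus arrive one by one in a uniformly random order. We prove that, with high probability, the $4$-core of the induced graph covers almost the whole torus as soon as it is non-empty. In other words, in three-neighbour bootstrap percolation a single infection takes the density of the closure from $o(1)$ to $1$.

We prove the same in two dimensions for every isotropic convex symmetric neighbourhood and each of its critical thresholds. This settles a conjecture of Hartarsky and Lichev, who treated the lowest critical threshold of large rotation invariant neighbourhoods. In all cases, we find the asymptotics of the number of sites infected by the dynamics one step before percolation. The proof replaces the deterministic search for a solid infected region by a fluctuation bound on the number of pivotal sites, applied on logarithmically many scales.
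\end{abstract}

\section{Introduction}
\subsection{Background}

Repeatedly removing the vertices of degree less than $k$ from a graph leaves its \emph{$k$-core}. Suppose that the graph is an induced subgraph of a $\Delta$-regular host, and regard the absent vertices as infected. The removal procedure then becomes bootstrap percolation \cite{CLR} with threshold $r=\Delta-k+1$. For a graph built by a random process, one may ask how large the core is when it first appears. \L uczak \cite{Luc} showed that, in the Erd\H os--R\'enyi process with $k\ge3$, it is born with linear size. Benjamini asked how the answer depends on the geometry of the host (see \cite{HL}).

On lattices, the location of the transition is well understood: see \cite{AL,Hol,BDMS,DH} in two dimensions and \cite{CC,BBM} in three. These results are far too coarse to detect the effect of one vertex. Hartarsky and Lichev \cite{HL} proved that the core jumps from nothing to almost everything for the square and triangular lattices, and for large convex $\pi/2$-rotation invariant neighbourhoods at their lowest critical threshold. They conjectured that the neighbourhood need not be large \cite[Question~2]{HL}. They also noted that, in higher dimensions, only the two-neighbour model and its variants could be treated. We know of no later progress on these problems.

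The main step of \cite{HL} is deterministic: an infection which crosses a region with few initial infections must leave a long solid rectangle behind. Statements of this kind tend to be difficult, as is also seen in Bohman's theorem \cite{Boh} on supercritical box neighbourhoods. Our aim is to show that the hitting time problem can be solved without them.

\subsection{Models}

A model consists of a finite \emph{neighbourhood} $\cK=-\cK\subset\bbZ^d$ containing $0$ and a \emph{threshold} $r\ge2$. We write $|\cK|=2m+1$. Distinct sites $x,y$ are \emph{neighbours} if $x-y\in\cK$, and paths and connectedness always refer to this graph. Starting from a set $A$ of initial infections, in each round every site with at least $r$ infected neighbours becomes infected. The \emph{closure} $[A]$ is the set of sites which are ever infected, and its connected components are its \emph{clusters}.

Order the sites of $\bbT=(\bbZ/n\bbZ)^d$ uniformly at random, let $A(t)$ consist of the first $t$ of them, and set
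\[\tau=\min\{t:[A(t)]=\bbT\}.\]
We consider two kinds of models.

\paragraph{Isotropic convex models.} Let $d=2$ and $\cK=K\cap\bbZ^2$, where $K=-K\subset\bbR^2$ is compact and convex. Let $2\ell+1$ be the largest number of points of $\cK$ on a line through the origin. We require that $\ell\ge1$ and that at least two lines attain this maximum. Following \cite{DH}, we call such models \emph{isotropic}. We allow every threshold with
\[m-\ell<r\le m,\]
which is the whole critical range. The integer $\alpha=r-m+\ell\in\{1,\dots,\ell\}$ is the \emph{difficulty} of the model, and $\tau/n^2$ is of order $(\log n)^{-1/\alpha}$ \cite{BDMS}. The class includes the two-neighbour model on the square lattice and the three-neighbour model on the triangular lattice. It also includes every $\pi/2$-rotation invariant $K$ with $\cK\ne\{0\}$.

\paragraph{The cubic model.} Let $d=3$, $\cK=\{x\in\bbZ^3:\|x\|_1\le1\}$ and $r=3$. This corresponds to the $4$-core of the cubic lattice. Here the critical density is of order $1/\log\log n$ \cite{CC}.

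\subsection{Results}

For a given model, let
\[\kappa=\left|\left\{S\subset\bbZ^d:|S|=r,\ 0\in[S]\setminus S\right\}\right|.\]
This number is finite and at least $\binom{2m}{r}$. It equals $6$ for the two-neighbour model on $\bbZ^2$ and $20$ for the cubic model.

\begin{theorem}\label{th:main}
Consider an isotropic convex model or the cubic model. For every fixed $\eta>0$, with probability tending to $1$ as $n\to\infty$, all clusters of $[A(\tau-1)]$ have diameter less than $n^\eta$, and
\[(\kappa-\eta)\left(\frac{\tau}{n^d}\right)^{r-1}\le\frac{|[A(\tau-1)]|}{\tau}-1\le(\kappa+\eta)\left(\frac{\tau}{n^d}\right)^{r-1}.\]
In particular, $|[A(\tau-1)]|/n^d\to0$ in probability.
\end{theorem}

All models in \cite[Theorem~1]{HL} are isotropic convex models with $\alpha=1$, and the relative error there is bounded by $C/\log n$. Theorem~\ref{th:main} improves on this in four ways.
\begin{itemize}
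\item The neighbourhood may have any size, which proves the conjecture in \cite[Question~2]{HL}.
\item All critical thresholds are covered, and rotation invariance is relaxed to isotropy.
\item It applies to the three-neighbour model in three dimensions, for which no rectangles process is available.
\item The error term is determined asymptotically. For $\alpha=1$, its order is $(\log n)^{1-r}$. This matches the lower bound which is obtained in \cite{HL} from one round of the dynamics.
\end{itemize}

\subsection{Extensions}

\paragraph{Other models.} The deduction of Theorem~\ref{th:main} uses the model only through Lemma~\ref{lem:AL} and Proposition~\ref{prop:local}. It therefore applies in any dimension in which these two inputs can be verified.

\paragraph{Remaining cases.} We do not treat anisotropic neighbourhoods. Their critical droplets are very elongated, and our construction would use too many extra infections. We also do not treat $d\ge4$, since our control of the edges of a box relies on their being one-dimensional.

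\begin{question}
Does Theorem~\ref{th:main} hold for all critical models with a convex symmetric neighbourhood in $\bbZ^2$? Does it hold for the $r$-neighbour model on $\bbZ^d$ whenever $3\le r\le d$?
\end{question}

\section{Outline}

\subsection{Probabilistic argument}

A \emph{seed} is a solid infected region so large that it invades the torus wherever it is placed. We do not try to show deterministically that a large cluster contains a seed. We only show that most places along a large cluster are \emph{ripe}, meaning that a few extra infections nearby would create a seed. Adding so few sites changes the probability of a configuration by a factor of only $n^{o(1)}$.

Suppose that a cluster crosses an annulus of polynomial size without creating a seed. Then the increasing event that a seed appears has very many pivotal places. The fluctuation argument of Aizenman, Kesten and Newman \cite{AKN} shows that this is unlikely: among $M$ explored places, only about $\sqrt M$ are pivotal on average. The version we need is close to the two-ghost inequality of Hutchcroft \cite{Hut} and to the influence bound of O'Donnell and Servedio \cite{OS}.

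This estimate is much too weak for a union bound over times and locations. However, by the Aizenman--Lebowitz lemma \cite{AL}, a large cluster contains nested connected sets on all smaller scales, each generated from within. We can therefore apply the estimate in order $\log n$ concentric boxes, each time conditionally on the previous one. The resulting bound is superpolynomially small. This is done in Section~\ref{sec:AKN}.

\subsection{Combinatorial argument}

To prove ripeness, we plant a small solid droplet over a piece of the cluster and let it grow. As in \cite[Section~5.4]{HL}, the initial infections inside the droplet are too sparse to account for that piece, so infection must have entered through the boundary. We use this incoming infection to enlarge the droplet.

In the plane (Section~\ref{sec:plane}), an incoming infection lowers the difficulty of a side from $\alpha$ to $\alpha-1$. Groups of $\alpha-1$ initial infections are abundant, but the cluster might avoid all of them. A second fluctuation bound shows that this happens on few lines, and we cross those by adding sites.

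In the cubic model (Section~\ref{sec:cubic}), the droplet is a box. If a face cannot advance, then the infection next to it consists of small pieces. Away from the edges of the face, these pieces are generated locally. To control the edges, we pass to a cross-section in which all of them are shielded by long pillars free of initial infections.

\section{Proof of Theorem~\ref{th:main}}

\subsection{Preliminaries}

Distances and diameters are taken in the $\ell^\infty$ norm. We set $\Lambda_k=[-k,k]^d\cap\bbZ^d$, call its translates \emph{cubes of radius $k$}, and let $s=\max_{v\in\cK}\|v\|_\infty$. The positive constants $c,C$ may change from line to line, while numbered constants are fixed. We omit integer parts. Subsets of $\bbT$ are identified with periodic subsets of $\bbZ^d$.

Under $\bbP_p$, each site of $\bbT$ belongs to $A$ independently with probability $p$. If $t=pn^d$ is an integer, then it is both a mode and a median of $|A|$. Hence
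\begin{equation}\label{eq:transfer}
\bbP(A(t)\in\cF)\le
\begin{cases}(n^d+1)\,\bbP_p(\cF)&\text{for every event }\cF,\\
2\,\bbP_p(\cF)&\text{if $\cF$ is increasing or decreasing.}\end{cases}
\end{equation}

A set is \emph{closed} if it equals its closure. Each cluster of $[A]$ is the closure of the sites of $A$ which it contains, and any union of clusters is closed. Every site of $[A]\setminus A$ has at least $r$ \emph{earlier} neighbours, that is, neighbours infected in a strictly earlier round. A set is \emph{spanned by $A$} if it is finite, connected and equal to $[S]$ for some $S\subset A$. We write
\[\pi(k)=\bbP_p\left(0\text{ lies in a set spanned by $A$ with diameter in }[k,C_1k]\right),\]
where $C_1$ comes from the following standard lemma \cite{AL,CC}.

\begin{lemma}\label{lem:AL}
There is an integer $C_1\ge2$ such that the following hold for every $A\subset\bbZ^d$.
\begin{enumerate}
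\item[(i)] Every cluster of $[A]$ of diameter at least $k\ge1$ contains a set spanned by $A$ with diameter in $[k,C_1k]$.
\item[(ii)] For $j\ge1$, a set spanned by $A$ with diameter at least $C_1^j$ contains more than $j$ sites of $A$.
\end{enumerate}
Consequently, if no cube of radius $C_1^{j+1}$ contains more than $j$ sites of $A$, then all clusters of $[A]$ have diameter less than $C_1^j$.
\end{lemma}
\begin{proof}
In the plane, half-planes parallel to either of two longest lines of $\cK$ are closed. In the cubic model, coordinate half-spaces are closed. So $\diam[S]\le C\diam S$ for every finite $S$.

We may assume that $A$ is finite. Start with the collection of its singletons. As long as possible, select either two members which intersect or are adjacent, or a minimal family of members containing $r$ neighbours of a site that lies in no member. Replace the selected members by the closure of their union. This set is connected. If the selected members have diameter at most $k$, with $k\ge1$, it has diameter at most $C(2k+2s)\le C_1k$. Each step reduces the number of members, and the final members are the clusters of $[A]$.

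For (i), take the first member inside the cluster whose diameter reaches $k$. For (ii), note that a process started from at most $j$ sites makes at most $j-1$ steps.
\end{proof}

\subsection{The proof}

The next proposition collects what we need to know about the model. It refers to a translation invariant family of finite sets, called \emph{seeds}, and to two numbers $g,H$. Given these, a site $x$ is \emph{ripe for} a set $A'$ if there is $G\subset x+\Lambda_H$ with $|G|\le g$ such that $[A'\cup G]$ contains a seed.

\begin{proposition}\label{prop:local}
Fix a model as in Theorem~\ref{th:main} and $\varepsilon>0$. There are $c_0>0$ and integers $t_-=n^{d-o(1)}$ and $t_+=o(n^d)$ such that $\bbP(t_-\le\tau-1\le t_+)\ge1-\varepsilon$ for large $n$. Moreover, for each $p=t/n^d$ with $t\in\{t_-,\dots,t_+\}$, there are a family of seeds, numbers $g\ge1$, $b\ge k\ge2s$ and $H\ge6b$, and an event $\cE$ with $\bbP_p(\cE^c)=n^{-\omega(1)}$, satisfying the following.
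\begin{enumerate}
\item[(P1)] We have $(H/p)^g=n^{o(1)}$, $k\le p^{-C}$, $b^d\pi(k)\le p^{r+1}$ and $\pi(b)\le n^{-c_0}$.
\item[(P2)] On $\cE$, if $[A]$ contains a seed, then $[A]=\bbT$.
\item[(P3)] Let $x\in\bbZ^d$ and let $Q\supset x+\Lambda_H$ be a cube of diameter less than $n$. There is an event $\cB_x$, determined by $A\cap Q$, whose conditional probability given any configuration on $Q\setminus(x+\Lambda_{6b})$ is $o(1)$. On $\cE\setminus\cB_x$, if a cluster of $[A\cap Q]$ of diameter at least $b$ meets $x+\Lambda_{3b}$, then $x$ is ripe for $A\cap Q$.
\end{enumerate}
All estimates are uniform in $p$, $x$, $Q$ and the conditioning.
\end{proposition}

Here and below, $[A\cap Q]$ is the closure in $\bbZ^d$ of the finite set $A\cap Q$. Proposition~\ref{prop:local} is proved in Sections~\ref{sec:plane} and~\ref{sec:cubic}. In Section~\ref{sec:AKN}, we derive the following consequence.

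\begin{proposition}\label{prop:gap}
For every fixed $\eta>0$, uniformly in $p$ as in Proposition~\ref{prop:local},
\[\bbP_p\left([A]\ne\bbT\text{ and $[A]$ has a cluster of diameter at least }n^\eta\right)=n^{-\omega(1)}.\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Propositions~\ref{prop:local} and~\ref{prop:gap}]
Since $\varepsilon$ is arbitrary, we may work on the event $t_-\le\tau-1\le t_+$. We may also assume that $\eta<c_0/d$. By Proposition~\ref{prop:gap}, \eqref{eq:transfer} and a union bound over $t$, with high probability all clusters of $[A(\tau-1)]$ have diameter less than $n^\eta$. It remains to count the infected sites.

Let $Y(A)$ be the number of pairs $(x,S)$ with $x\in\bbT$, $S\subset A$, $|S|=r$ and $x\in[S]\setminus S$. In such a pair, all sites of $S$ are neighbours of the first site they infect. Thus $[S]$ is connected, and it has diameter less than $C_1^r$ by Lemma~\ref{lem:AL}. Under $\bbP_p$, the variable $Y$ therefore has mean $\kappa n^dp^r=n^{d-o(1)}$ and variance $O(n^d)$. Apply Chebyshev's inequality and \eqref{eq:transfer} at $O(\log^2n)$ times from $t_-$ to $t_+$ with consecutive ratios $1+O(1/\log n)$. As $Y$ is increasing, we find that with high probability
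\begin{equation}\label{eq:Y}
Y(A(t))=(\kappa+o(1))\,n^d(t/n^d)^r\qquad\text{for all }t\in[t_-,t_+].
\end{equation}

Let $k_0=C_1^j$, where the constant $j\ge r$ is so large that $k^d\pi(k_0)=O(p^{r+1})$. This is possible by Lemma~\ref{lem:AL}(ii) and (P1). Call a site $x$ \emph{exceptional} if one of the following holds:
\begin{itemize}
\item $x+\Lambda_{k_0}$ contains more than $r$ sites of $A$;
\item for some $(k',k'')\in\{(k_0,k),(k,b),(b,n^\eta)\}$, the cube $x+\Lambda_{k''}$ meets a set spanned by $A$ with diameter in $[k',C_1k']$.
\end{itemize}
This event is increasing, and by (P1) it has probability $O(p^{r+1})$. By Markov's inequality and \eqref{eq:transfer}, the set $A(pn^d)$ has at most $n^dp^{r+1/2}$ exceptional sites, except with probability $O(\sqrt p)$. These probabilities sum to $o(1)$ over the times $\lceil2^{-i}t_+\rceil\ge t_-$, so we may assume that the bound holds at all of them.

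Let $t=\tau-1$ and choose one of these times $t'\in[t,2t]$. Let $x$ be non-exceptional for $A(t')$. If $x\in[A(t)]\setminus A(t)$, then its cluster has diameter less than $k_0$ by Lemma~\ref{lem:AL}(i). The cluster thus contains exactly $r$ initial infections, and $x$ occurs in a pair counted by $Y(A(t))$. Conversely, if $(x,S)$ is such a pair, then $S=A(t)\cap(x+\Lambda_{k_0})$. So $S$ is unique and $x\in[A(t)]\setminus A(t)$. Every exceptional site occurs in at most $\kappa$ pairs. Therefore
\[|[A(t)]|-t=Y(A(t))+O\left(n^d(t/n^d)^{r+1/2}\right),\]
and \eqref{eq:Y} completes the proof.
\end{proof}

\section{The Aizenman--Kesten--Newman approach}\label{sec:AKN}

In this section, we deduce Proposition~\ref{prop:gap} from Proposition~\ref{prop:local}. We may assume that $\eta<c_0/d$. Let $L_j=(10C_1)^j\lceil n^{\eta/2}\rceil$ and let $j_*\ge c\log n$ be maximal with $L_{j_*}\le n^\eta$. For $1\le j\le j_*$, let $\cF_j$ be the event that $[A\cap\Lambda_{L_j}]$ contains no seed, but has a cluster of diameter at least $10L_{j-1}$ containing the origin.

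\begin{lemma}\label{lem:scale}
There is an event $\cF_j'\supset\cF_j\cap\cE$, determined by $A\cap\Lambda_{L_j}$, such that
\[\bbP_p\left(\cF_j'\mid A\cap\Lambda_{L_{j-1}}\right)=o(1)\]
uniformly in $j$ and in the conditioning.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:gap}, assuming Lemma~\ref{lem:scale}]
Suppose that $\cE$ and the event in the proposition both occur. By (P2), $[A]$ contains no seed. Repeated use of Lemma~\ref{lem:AL}(i) gives spanned sets $U_{j_*}\supset\dots\supset U_1$ with $10L_{j-1}\le\diam U_j\le L_j$. If we move the origin to a site of $U_1$, then all the events $\cF_j$ occur. There are $n^d$ choices for this site. By Lemma~\ref{lem:scale}, the probability in question is at most $\bbP_p(\cE^c)+n^d(o(1))^{j_*}=n^{-\omega(1)}$.
\end{proof}

For the rest of the section, fix $j$ and set $L=L_{j-1}$ and $Q=\Lambda_{L_j}$. We write $A$ for $A\cap Q$, and all probabilities are conditional on $A\cap\Lambda_L$.

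\subsection{Exploring large clusters}

Call a cluster \emph{large} if its diameter is at least $b$. To each $x\in b\bbZ^d$ associate the \emph{block} $x+\{0,\dots,b-1\}^d$ and the \emph{weight}
\[w(x)=\exp\left(-\dist(x,\Lambda_{4L}\setminus\Lambda_{3L})/H\right).\]
Let $I=\{x\in b\bbZ^d:5L/2\le\|x\|_\infty\le5L\}$ and $M=L/(10b)$. Since $H=n^{o(1)}$, the total weight of $b\bbZ^d\setminus I$ is $o(1)$, and $M\ge n^{\eta/2-o(1)}$.

We reveal $A$ block by block, writing $R$ for the union of the blocks revealed so far. First reveal all blocks meeting $\Lambda_{2L}$. At each later step, look for points $x\in b\bbZ^d$ whose block is unrevealed and which are within distance $3b$ of a large cluster of $[A\cap R]$. Reveal the block of the first such point in some fixed order. Stop when there is no such point, or when the total revealed weight is at least $M$. This weight never exceeds $M+1$.

Let $\cN$ be the event that some set spanned by $A$ with diameter in $[b,C_1b]$ meets $Q\setminus\Lambda_{2L}$. It does not depend on $A\cap\Lambda_L$, and $\bbP_p(\cN)\le|Q|\pi(b)=o(1)$.

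\begin{lemma}\label{lem:explore}
On $\cF_j\setminus\cN$, the total revealed weight reaches $M$.
\end{lemma}
\begin{proof}
Suppose not. Let $U$ be the union of the large clusters of $[A\cap R]$ at the end of the exploration. Then $R$ contains every site within distance $2b$ of $U$.

The set $[A\setminus U]$ has no large cluster. Indeed, otherwise some $S\subset A\setminus U$ would have a connected closure with diameter in $[b,C_1b]$. Since $\cN$ fails, $S\subset\Lambda_{2L}\subset R$. This gives $[S]\subset U$, a contradiction.

It follows that every site of $[A\setminus U]$ within distance $2s$ of $U$ belongs to $[A\cap R]$. Thus, if a site adjacent to $U$ lies in $[A\setminus U]$ or has $r$ neighbours in $U\cup[A\setminus U]$, then it belongs to $[A\cap R]$, and hence to $U$. So $U\cup[A\setminus U]$ is closed, it equals $[A]$, and all its large clusters are contained in $U$.

On $\cF_j$, one of these clusters joins the origin to distance $5L$. It meets at least $L/(2b)$ blocks which intersect $\Lambda_{4L}\setminus\Lambda_{3L}$. All of them are revealed, and each has weight at least $1/e$. Their total weight exceeds $M$, a contradiction.
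\end{proof}

For $x\in I$ and $\rho\in[b,H]$, let $T_x^\rho$ be the event that some revealed block meets $x+\Lambda_\rho$. Each block is selected using only the previous ones, so $T_x^\rho$ is determined by the configuration outside $x+\Lambda_\rho$. A block meets $O((\rho/b)^d)$ of these cubes, and the weight of each of their centres is at most $e^2$ times its own. Hence, deterministically,
\begin{equation}\label{eq:touched}
\sum_{x\in I}w(x)\one_{T_x^\rho}\le C(\rho/b)^dM.
\end{equation}

\subsection{Counting pivotal sites}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $f$ be the indicator that $[A]$ contains a seed, which is an increasing function of $A$. With $\cB_x$ as in (P3), define
\[\Phi_1=\sum_{x\in I}w(x)\one_{T_x^{6b}}\one_{\cB_x},\qquad
\Phi_2=\sum_{x\in I}w(x)\one_{T_x^H}\one_{\{f=0,\ x\text{ is ripe}\}},\]
and set $\cF_j'=\cN\cup\{\Phi_1+\Phi_2\ge M/2\}$.

If the block of $x\in I$ is revealed, then a large cluster of $[A]$ meets $x+\Lambda_{3b}$. On $\cF_j\cap\cE$, property (P3) shows that $x$ then contributes $w(x)$ to $\Phi_1$ or to $\Phi_2$. Thus $\cF_j\cap\cE\subset\cF_j'$ by Lemma~\ref{lem:explore}. Furthermore, (P3) and \eqref{eq:touched} give $\bbE\Phi_1=o(M)$. By Markov's inequality, it suffices to prove that $\bbE\Phi_2=o(M)$.

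Write $T_x=T_x^H$, $V_x=x+\Lambda_H$ and $\xi_x=|A\cap V_x|-p|V_x|$. A site is \emph{pivotal} if changing its state changes $f$. Suppose that $f=0$ and $x$ is ripe. Add the sites of the corresponding set $G$ one at a time, and stop just before $f$ changes. The resulting configuration has a pivotal site in $V_x$, and the event $T_x$ is not affected. Each configuration arises in this way from at most $|V_x|^g$ configurations, each of which is at most $p^{-g}$ times as likely. Hence
\[\bbP_p(T_x,\ f=0,\ x\text{ is ripe})\le\left(\frac{|\Lambda_H|}{p}\right)^g\sum_{y\in V_x}\bbP_p(T_x,\ y\text{ is pivotal})=\left(\frac{|\Lambda_H|}{p}\right)^g\frac{\bbE[f\one_{T_x}\xi_x]}{p(1-p)}.\]
The equality holds because $f$ is increasing and $T_x$ does not depend on $A\cap V_x$. Setting $\Xi=\sum_{x\in I}w(x)\one_{T_x}\xi_x$ and using (P1), we obtain
\begin{equation}\label{eq:Phi}
\bbE\Phi_2\le n^{o(1)}\bbE[f\,\Xi]\le n^{o(1)}\sqrt{\bbE[\Xi^2]}.
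\end{equation}

If $V_x\cap V_{x'}=\varnothing$, then $\bbE[\one_{T_x}\one_{T_{x'}}\xi_x\xi_{x'}]=0$. To see this, consider the event that the exploration meets both cubes, and meets $V_x$ no later than $V_{x'}$. This event and $\xi_x$ are determined by the configuration outside $V_{x'}$, while $\xi_{x'}$ has mean zero. The event that both cubes are met and $V_{x'}$ is met strictly first is handled symmetrically.

Each $V_x$ intersects only $n^{o(1)}$ of the other cubes. The Cauchy--Schwarz inequality and \eqref{eq:touched} therefore give
\[\bbE[\Xi^2]\le n^{o(1)}\sum_{x\in I}w(x)^2\,\bbE[\one_{T_x}\xi_x^2]\le n^{o(1)}M.\]
By \eqref{eq:Phi}, $\bbE\Phi_2\le n^{o(1)}\sqrt M=o(M)$.
\end{proof}

\section{Growing droplets in the plane}\label{sec:plane}

In this section, we prove Proposition~\ref{prop:local} for an isotropic convex model. Such a model is critical and balanced with difficulty $\alpha$ in the sense of \cite{BDMS} (see \cite[Section~1.1]{DH}). By \cite[Theorem~1.4]{BDMS}, the density $p_c$ at which $\bbP_{p_c}([A]=\bbT)=1/2$ is therefore $\Theta((\log n)^{-1/\alpha})$. Taking a union of independent copies of $A$ shows that $\bbP_{jp}([A]\ne\bbT)\le\bbP_p([A]\ne\bbT)^j$ for integers $j\ge1$. So, by \eqref{eq:transfer}, we may take $t_\pm=C^{\pm1}n^2(\log n)^{-1/\alpha}$ with $C=C(\varepsilon)$.

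From now on, $\log n=\Theta(p^{-\alpha})$. We fix $\gamma=1/100$ and set
\[\mu=p^{-\alpha+2\gamma},\qquad\lambda=p^{-\alpha+\gamma},\qquad g=p^{-\alpha+\gamma/2},\qquad k=b=p^{-\alpha-\gamma},\qquad H=p^{-4\alpha}.\]

Let $\cQ$ be the set of primitive vectors $u\in\bbZ^2$ orthogonal to some non-zero element of $\cK$. For $u\in\cQ$, let $e_u$ be a primitive vector orthogonal to $u$. By convexity, $\cK\cap\bbZ e_u=\{-\ell_u,\dots,\ell_u\}e_u$ for some $\ell_u\in\{1,\dots,\ell\}$. There are $m-\ell_u$ points of $\cK$ on either side of this line. Put $\alpha_u=r-m+\ell_u$, so that $\alpha_u\le\min(\alpha,\ell_u)$. We call $u$ \emph{hard} if $\alpha_u=\alpha$. By isotropy, there are two non-parallel hard vectors.

\subsection{Crossing strips}

A \emph{clump} of a set $S$ is a subset of $S$ with $\alpha$ elements and diameter at most $2\alpha s$. Let $W=(\alpha+2)\max\{\ip vu:v\in\cK,\,u\in\cQ\}$. The \emph{$u$-strips} are the sets $\{x:iW\le\ip xu<(i+1)W\}$ for $i\in\bbZ$.

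\begin{lemma}\label{lem:strips}
Suppose that $[S]$ is connected and its diameter $a$ is finite and large enough. Then, for some hard $u$, there are $ca$ consecutive $u$-strips each containing a clump of $S$.
\end{lemma}
\begin{proof}
For some hard $u$, a path in $[S]$ crosses $ca$ consecutive $u$-strips. Consider one of them. If it contains no site of $[S]\setminus S$, then $\alpha$ consecutive sites of the path in this strip form a clump. Otherwise, take an earliest site of $[S]\setminus S$ in the strip. At most $m-\ell=r-\alpha$ of its neighbours lie outside the strip. So it has $\alpha$ earlier neighbours inside the strip, and they belong to $S$.
\end{proof}

Take $a=\delta p^{-\alpha}$ for a small constant $\delta>0$. The intersections of the $u$-strips with $\Lambda_{C_1a}$ contain clumps of $A$ independently, each with probability at most $Cap^\alpha\le1/2$. Hence $\pi(a)\le Ca2^{-ca}$. By Lemma~\ref{lem:AL}(i), $\pi(b)\le|\Lambda_{C_1b}|\pi(a)\le n^{-c_0}$ for some $c_0>0$. The other parts of (P1) are now immediate.

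For a given $u$, say that a site $y$ \emph{sees} a set $X$ if $y\in X$, or if $y+v\in X$ for some $v\in\cK$ with $\ip vu>0$. We will need to know that infection close to a line is seen from that line. For large rotation invariant neighbourhoods, this is shown in \cite[Section~5.4]{HL}. In general, the values of $\ip vu$ for $v\in\cK$ need not form an interval, so we also use the way in which the infection arose.

\begin{lemma}\label{lem:see}
Let $u$ be hard, $h=\max_{v\in\cK}\ip vu$ and $a\in\bbZ$. Let $z\in[A]\setminus A$ satisfy $0\le\ip zu-a\le h$, and suppose that no clump of $A$ is within distance $C$ of $z$, where $C$ is a large constant. Then some site $y$ with $\ip yu=a$ within distance $C$ of $z$ sees $[A]$.
\end{lemma}
\begin{proof}
The \emph{level} of a site $x$ is $\ip xu-a$. Let $n_i=|\{v\in\cK:\ip vu=i\}|$, and call a level $i\ge0$ \emph{visible} if $n_i>0$. It suffices to find a site of $[A]$ on a visible level at bounded distance from $z$. So suppose that the level $j$ of $z$ is not visible. Then $t=h-j$ satisfies $0<t<h$. We first show that
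\begin{equation}\label{eq:levels}
n_i\le1\text{ for }i>j,\qquad n_i\ge1\text{ for }0\le i\le t,\qquad n_t\ge2\ell.
\end{equation}
Measure the chord $K\cap\{\ip{\cdot}{u}=i\}$ in units of $e_u$. By convexity and symmetry, its length is non-increasing in $i\ge0$. At $i=j$ it is less than $1$, which gives the first assertion.

Fix $\zeta\in\cK$ with $\ip\zeta u=h$ and put $\theta=\ell t/h$. The triangle with vertices $\zeta,\pm\ell e_u$ lies in $K$. Its chords for $i=j$ and $i=t$ are
\[\zeta-\tfrac th\zeta+[-\theta,\theta]e_u\qquad\text{and}\qquad\tfrac th\zeta+[\theta-\ell,\ell-\theta]e_u.\]
The first contains no lattice point. Hence the lattice points on the line of the second are $\frac th\zeta+(\beta+\bbZ)e_u$ for some $\beta\in(\theta,1-\theta)$, and the second chord contains $2\ell$ of them. In particular, its length is at least $1$. This proves the other two assertions.

Now take an earliest site $x$ of $[A]\setminus A$ in the segment $F=z+\{-\ell,\dots,\ell\}e_u$. Let $q\ge1$ be the number of visible levels in $(j,h]$. By \eqref{eq:levels}, the site $x$ has
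\begin{itemize}
\item exactly $q$ neighbours on negative levels;
\item at most $m-\ell-(q-1)-2\ell$ neighbours on levels above $j$ which are not visible;
\item at most $\ell$ neighbours on level $j$ outside $F$.
\end{itemize}
The total is at most $m-2\ell+1\le r-\alpha$. So $x$ has at least $\alpha$ earlier neighbours of other kinds. There is no clump nearby, so one of them is not in $A$, and by the choice of $x$ it is not in $F$. It therefore lies on a visible level or on a level in $[0,j)$. After at most $h$ repetitions of this step, we reach a visible level.
\end{proof}

\subsection{Droplets and seeds}

We use the quasi-stable polygons of \cite{BSU}, as does \cite{HL}. Fix a large constant $C_2$. A \emph{droplet} is a polygon
\[D=\bigcap_{u\in\cQ}\left\{x\in\bbR^2:\ip xu\le a_u\right\},\qquad a_u\in\bbZ,\]
which has, for each $u\in\cQ$, a side of length at least $C_2$ with outer normal $u$. We call it the \emph{$u$-side}. For a set $Z$ of sites, $D\subset Z$ means that $D\cap\bbZ^2\subset Z$.

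If the $u$-side has length at least $2C_2$, we may \emph{extend} it by increasing $a_u$ by one. This moves its endpoints by a bounded amount not depending on $C_2$, and shortens no other side. So the result is again a droplet. The lattice points gained form a segment, which we denote by $\Delta_u$.

\begin{lemma}\label{lem:extend}
Every site of $\Delta_u$ has $r-\alpha_u$ neighbours in $D$. Consequently, let $Z\supset D$ be closed. If $\alpha_u\le0$, or if $Z$ contains $\alpha_u$ consecutive sites of $\Delta_u$, then $\Delta_u\subset Z$.
\end{lemma}
\begin{proof}
Let $y\in\Delta_u$ and let $v\in\cK$ satisfy $\ip vu<0$. We check that $y+v\in D$. The constraint for $u$ clearly holds. If $u'$ is next to $u$ in the cyclic order of $\cQ$, then $\ip v{u'}\le0$, since otherwise a vector orthogonal to $v$ would lie strictly between $u$ and $u'$. For any other $u'$, a side of length at least $C_2$ separates the $u$-side from the $u'$-side in both directions. By convexity, $\ip y{u'}\le a_{u'}-cC_2$, which suffices when $C_2$ is large. The second assertion follows because $\alpha_u\le\ell_u$.
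\end{proof}

A \emph{seed} is the set of lattice points of a droplet of diameter at least $p^{-3\alpha}$. Call a segment of consecutive sites in some direction $e_u$ \emph{barren} if it does not contain $\alpha$ consecutive sites of $A$. Let $\cE$ be the event that both of the following hold.
\begin{enumerate}
\item[(E1)] No barren segment has $p^{-2\alpha-1/2}$ sites.
\item[(E2)] For each $u\in\cQ$ and each cube of radius $H$, at most $p^{-\alpha+2\gamma/3}$ lines with direction $e_u$ contain a barren segment of $p^{-\alpha-3\gamma/4}$ sites inside the cube.
\end{enumerate}
A segment of $j\ge\alpha$ sites is barren with probability at most $\exp(-cjp^\alpha)$, and parallel lines are independent. Therefore
\[\bbP_p(\cE^c)\le Cn^2\exp\left(-cp^{-\alpha-1/2}\right)+Cn^2\left(CH^2\exp\left(-cp^{-3\gamma/4}\right)\right)^{p^{-\alpha+2\gamma/3}}=n^{-\omega(1)}.\]

To prove (P2), start from a seed in $[A]$ and extend a longest side repeatedly. By (E1) and Lemma~\ref{lem:extend}, all the resulting droplets lie in $[A]$. Their diameters tend to infinity. Suppose that they all stayed between two parallel lines. The sides not parallel to these lines would then have bounded length. Eventually only the parallel sides would be extended, which is impossible. Hence the droplets contain arbitrarily large squares, and $[A]=\bbT$.

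\subsection{Following a large cluster}

It remains to prove (P3). We take $x=0$, write $A$ for $A\cap Q$ and set $X=[A]$.

\begin{definition}[Cells]
For each $u\in\cQ$, partition every lattice line with direction $e_u$ into segments of $\mu$ sites, called \emph{$u$-cells}. If $u$ is hard, a site of a $u$-cell is \emph{lit} when it sees $X$. If $u$ is not hard, all its sites are lit. A $u$-cell \emph{fires} if it has a lit site $y$ such that $y+e_u,\dots,y+(\alpha-1)e_u$ belong both to the cell and to $A$. It is \emph{defective} if it has at least $\mu p^\gamma$ lit sites but does not fire.
\end{definition}

\begin{lemma}\label{lem:defective}
Given any configuration outside a cell, the conditional probability that the cell is defective is $O(p^{1/2-2\gamma})$.
\end{lemma}
\begin{proof}
If $\alpha=1$, no cell is defective, so let $\alpha\ge2$ and $q=p^{\alpha-1}$. Let $\phi$ be the indicator that the cell fires. Both firing and being lit are increasing in $A$. For each site $y$ of the cell except the last $\alpha-1$, let $G_y=\{y+e_u,\dots,y+(\alpha-1)e_u\}$ and $\chi_y=\one_{\{G_y\subset A\}}$. Then
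\[\Cov(\phi,\chi_y)=q\,\bbE\left[\phi(A\cup G_y)-\phi(A)\right]\ge q\,\bbP_p(\phi=0,\ y\text{ is lit}).\]
The variance of $\sum_y\chi_y$ is at most $2\alpha q\mu$. Summing over $y$ and applying the Cauchy--Schwarz inequality gives
\[q(\mu p^\gamma-\alpha)\,\bbP_p(\text{the cell is defective})\le\sqrt{2\alpha q\mu}.\]
Since $q\mu=p^{-1+2\gamma}$, the lemma follows.
\end{proof}

Let $\cB_0$ be the event that at least one of the following holds.
\begin{enumerate}
\item[(B1)] More than $\lambda$ of the cells meeting $\Lambda_{5b}$ are defective.
\item[(B2)] Some cube of radius $2C_1\lambda$ centred in $\Lambda_{5b}$ contains more than $\lambda p^{\gamma/2}$ clumps of $A$.
\end{enumerate}
Condition on the configuration outside $\Lambda_{6b}$. There are $O(b^2/\mu)$ cells in (B1). By Lemma~\ref{lem:defective}, the expected number of defective ones is $O(p^{-\alpha+1/2-6\gamma})=o(\lambda)$. Next, each cube in (B2) lies in one of $O(p^{-4\gamma})$ fixed cubes of radius $3C_1\lambda$ inside $\Lambda_{6b}$. The number of clumps in one of these has mean and variance $O(\lambda p^\gamma)$. By Chebyshev's inequality, (B2) has probability $O(p^{-4\gamma}/\lambda)$. Thus $\cB_0$ has conditional probability $o(1)$.

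\begin{lemma}\label{lem:side}
Suppose that $\cB_0$ fails. Let $D\subset\Lambda_{4b}$ be a droplet containing a connected subset of $X$ of diameter at least $\lambda$. Then, for some $u\in\cQ$, the $u$-side can be extended and $\Delta_u$ contains a $u$-cell which either fires or is defective.
\end{lemma}
\begin{proof}
Let $J$ be the set of sites of $X\setminus(A\cup D)$ which have a neighbour in $D$. Let $A'$ consist of the sites of $A$ which lie in $D$ or have a neighbour in $D$. Induction on the infection time gives $X\cap D\subset[A'\cup J]$. By Lemma~\ref{lem:AL}(i), some set $U$ spanned by $A'\cup J$ has diameter in $[\lambda,C_1\lambda]$. By Lemma~\ref{lem:strips}, it contains $c\lambda$ disjoint clumps of $A'\cup J$. As (B2) fails, only $o(\lambda)$ of them are clumps of $A$. Hence $|J\cap U|\ge c\lambda$.

Discard the sites of $J\cap U$ within distance $C$ of a clump of $A$, with $C$ as in Lemma~\ref{lem:see}. There are $o(\lambda)$ of them. Also discard those within distance $3s\mu$ of a vertex of $D$. There are $O(\mu)=o(\lambda)$ of these, because $J$ lies within distance $s$ of the boundary of $D$.

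Let $z$ be a remaining site. The straight segment from $z$ to a neighbour in $D$ enters $D$ through some $u$-side, far from the endpoints of that side. So the side can be extended, and $0\le\ip zu-(a_u+1)<\max_{v\in\cK}\ip vu$. There is a lit site of $\Delta_u$ at bounded distance from $z$: this follows from Lemma~\ref{lem:see} if $u$ is hard, and is trivial otherwise. The $u$-cell of this site is contained in $\Delta_u$.

We obtain at least $c\lambda$ lit sites in this way. They lie on at most $|\cQ|$ lines and at bounded distance from $U$, hence in $O(\lambda/\mu)$ cells. One of these cells has at least $c\mu\ge\mu p^\gamma$ lit sites, so it fires or is defective.
\end{proof}

\begin{proof}[Proof of (P3)]
Suppose that $\cE\setminus\cB_0$ occurs and that a cluster of $X$ of diameter at least $b$ contains a site $x'\in\Lambda_{3b}$. Start with the droplet given by $a_u=\ip{x'}u+\lceil4\lambda\|u\|_2\rceil$. It contains a path in $X$ of diameter at least $\lambda$, and it lies in a square of side $O(\lambda)$. Put into $G$ the $O(\lambda)$ sites outside this square at distance at most $s$ from it. They infect the whole square, since its lexicographically first healthy site would have at least $m\ge r$ infected neighbours.

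While the diameter of the droplet is at most $b$, extend the side given by Lemma~\ref{lem:side}. If the cell fires, we do not need to add anything. Indeed, if $u$ is not hard, the cell contains $\alpha-1\ge\alpha_u$ consecutive sites of $A$. If $u$ is hard, the lit site is either in $X$ or has at least $(r-\alpha)+(\alpha-1)+1=r$ infected neighbours, so we obtain $\alpha$ consecutive infected sites. In both cases, Lemma~\ref{lem:extend} applies. If the cell is defective, add $\alpha$ consecutive sites of it to $G$. No cell is used twice and (B1) fails, so this stage adds at most $\alpha\lambda$ sites.

Finally, extend a longest side repeatedly until the droplet is a seed. Whenever the new segment is barren, add $\alpha$ consecutive sites of it to $G$. Each new segment has at least $cb$ sites and lies in $\Lambda_H$. By (E2), this stage adds $O(p^{-\alpha+2\gamma/3})$ sites. Altogether $|G|\le g$, and so the origin is ripe.
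\end{proof}

\section{Growing boxes in the cubic lattice}\label{sec:cubic}

We now prove Proposition~\ref{prop:local} for the cubic model. By \emph{planar closure} we mean closure under the two-neighbour rule within a coordinate plane. We take $C_1$ large enough for Lemma~\ref{lem:AL} to hold for that rule as well. Recall that the planar closure of a finite connected set is the smallest rectangle containing it.

\subsection{Crossing slabs}

A \emph{slab} of width $W$ is a union of $W$ consecutive parallel coordinate planes, called its \emph{layers}. The next lemma is a simple instance of the dimensional reduction of Cerf and Cirillo \cite{CC}.

\begin{lemma}\label{lem:slab}
Let $N\ge1$, let $\Sigma$ be a slab of width $W=2N+2$, and let $S\subset\bbZ^3$. Suppose that no cube of radius $C_1^{N+1}+W$ contains more than $N$ sites of $S\cap\Sigma$. Then no path in $[S]$ joins the two sides of $\Sigma$.
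\end{lemma}
\begin{proof}
Project $S\cap\Sigma$ onto one layer and take the planar closure. By Lemma~\ref{lem:AL}, its clusters have diameter less than $C_1^N$. So the part of $\Sigma$ lying over any one cluster contains at most $N$ sites of $S$. It therefore has two consecutive layers free of $S$, which we call its \emph{gap}.

Let $Z$ consist of $\bbZ^3\setminus\Sigma$ and all these parts with their gaps removed. A site in a gap has at most one neighbour in $Z$. Any other site outside $Z$ has at most one neighbour in $Z$ in its own layer, and at most one in another layer. Thus $Z$ is closed and contains $S$. No path in $Z$ crosses $\Sigma$.
\end{proof}

It follows that, for every fixed integer $a\ge1$ and all small $p$,
\begin{equation}\label{eq:pi3}
\pi(p^{-a})\le\exp(-cp^{-a}),
\end{equation}
where $c=c(a)$. Indeed, take $N=2a$ and partition $\bbZ^3$ into slabs of width $2N+2$ in each of the three directions. The spanned set crosses $cp^{-a}$ consecutive slabs, and there are $O(p^{-a})$ choices for these. Each of them must violate the hypothesis of Lemma~\ref{lem:slab} for $S=A\cap\Lambda_{C_1p^{-a}}$. These violations are independent, and each has probability $O(p^{-2a}p^{N+1})=o(1)$.

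Set
\[t_-=\frac{n^3}{(\log n)^{1/4000}},\qquad t_0=\frac{n^3}{\log\log n}.\]
By Lemma~\ref{lem:AL}(i), \eqref{eq:transfer} and \eqref{eq:pi3} with $a=5000$, we have $\tau>t_-$ with high probability. By \cite[Theorem~5]{BBM}, the box $\{1,\dots,n\}^3$ is entirely infected with high probability at density $\beta/\log\log n$, for any fixed $\beta$ exceeding a constant approximately equal to $0.4039$. Hence $\tau\le t_0$ with high probability. We will choose $t_+\le t_0$ at the end of the proof.

Let $t_-\le pn^3\le t_0$, so that $p^{-4000}\le\log n\le e^{1/p}$. In this section, we set
\[\mu=5p^{-1}\log(1/p),\qquad\nu=p^{-3},\qquad\lambda=p^{-1000},\qquad b_0=\exp\left(p^{-3/2}\right),\]
and
\[k=p^{-2},\qquad b=b_0^2,\qquad H=6b,\qquad g=(2\lambda+1)^3.\]
The \emph{seeds} are the boxes with $b_0$ sites along each side. We have $g\log(H/p)=O(p^{-3002})=o(\log n)$. Together with \eqref{eq:pi3}, this gives all of (P1) except the bound on $\pi(b)$.

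\subsection{Shielding the edges of a box}

Fix the constants
\[N=3000,\qquad N'=N\left(2C_1^N+1\right)^3,\qquad W=2N'+2,\qquad\rho=C_1^{N'+1}+W.\]
Let $D$ be a box with at least $\lambda$ sites along each side. For a face $F$ of $D$, let $F^1$ and $F^2$ be its translates by one and two steps outwards. Declare one of the three axes to be vertical, and call the corresponding coordinate the \emph{height}. For each of the four vertical faces, $F^1$ is a union of vertical \emph{columns}, two of which are its \emph{edges}.

Given a height $y$, we associate a \emph{pillar} with each of these eight edges. It consists of the sites with height in $[y-2\mu,y+2\mu]$ which lie in the edge, in the next column of $F^1$, or in the two corresponding columns of $F^2$. Thus a pillar has a $2\times2$ cross-section.

\begin{definition}[Favourable height]
Let $\Gamma$ be a cube of radius $C_1\lambda$. A height $y$ is \emph{favourable} for $D$ and $\Gamma$ if the following hold.
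\begin{enumerate}
\item[(F1)] None of the eight pillars meets $A$.
\item[(F2)] For each vertical face $F$, number the columns of $F^1$ starting from either edge. In each of the columns $3,\dots,\nu$, every segment of $\mu$ sites with heights in $[y-2\mu,y+2\mu]$ meets $A$.
\item[(F3)] Every cube of radius $2\rho$ centred within distance $2\nu$ of a site of $\Gamma$ of height $y$ contains at most $N$ sites of $A$.
\end{enumerate}
\end{definition}

Call a square in a coordinate plane \emph{filled} if it is the planar closure of its intersection with $A$. By growing a square from a corner one row and one column at a time, as in \cite{AL}, we see that a square of any size is filled with probability at least
\begin{equation}\label{eq:filled}
p\prod_{j\ge1}\left(1-e^{-pj}\right)^2\ge e^{-4/p}.
\end{equation}

\begin{definition}[Good site]
A site $x$ is \emph{good} if the following hold for all axis-parallel segments, rectangles, boxes and cubes contained in $x+\Lambda_{3b_0}$.
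\begin{enumerate}
\item[(G1)] Every segment of $\nu$ sites meets $A$.
\item[(G2)] Every planar $\nu\times b_0$ rectangle contains a filled $\nu\times\nu$ square.
\item[(G3)] For all $D$ and $\Gamma$ as above and each choice of vertical axis, any $\lambda/2$ consecutive heights of $D$ include a favourable one.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
The event that $x$ is good is determined by $A\cap(x+\Lambda_{4b_0})$ and has probability $1-o(1)$.
\end{lemma}
\begin{proof}
The first assertion is clear. Each condition concerns $b_0^{O(1)}=\exp(O(p^{-3/2}))$ objects, so it suffices to show that it fails for a given one with probability at most $\exp(-p^{-2})$. For (G1) this is immediate, and for (G2) it follows from \eqref{eq:filled}.

For (G3), note that (F1) has probability at least $(1-p)^{32(4\mu+1)}\ge p^{650}$. The segments in (F2) are disjoint from the pillars. Conditionally on (F1), condition (F2) thus fails with probability $O(\mu\nu p^5)=o(1)$, and (F3) fails with probability $O(\lambda^3p^{N+1})=o(1)$. So a height $y$ is favourable with probability at least $p^{700}$. This event depends only on sites with height within $3\nu$ of $y$. Among $\lambda/2$ consecutive heights, we can therefore make $\lambda/(20\nu)$ independent trials. They all fail with probability at most $\exp(-p^{-297}/20)$.
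\end{proof}

The next lemma is the main deterministic step.

\begin{lemma}\label{lem:box}
Let $A\subset\bbZ^3$ and let $x$ be good. Suppose that a cluster of $X=[A]$ of diameter at least $2\lambda$ contains a site $x'\in x+\Lambda_{b_0}$. Then $Z=[A\cup(x'+\Lambda_\lambda)]$ contains a seed.
\end{lemma}
\begin{proof}
Let $D$ be a maximal box such that $x'+\Lambda_\lambda\subset D\subset Z$ and $D$ has at most $b_0$ sites along each side. For a face $F$, every site of $F^1$ has a neighbour in $D$, so $Z\cap F^1$ equals its own planar closure. By (G1), a segment of $\nu$ sites in $Z\cap F^1$ spreads sideways across $F^1$, and then in the perpendicular direction. Hence
\begin{equation}\label{eq:face}
\text{if $Z\cap F^1$ contains a segment of $\nu$ sites, then }F^1\subset Z.
\end{equation}
If one side of $D$ has $b_0$ sites, then (G2), \eqref{eq:face} and maximality show that all sides do, and we are done. So suppose that all sides are shorter. By maximality, $F^1\not\subset Z$ for each of the six faces.

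Let $J$ be the set of sites of $X$ in the six sets $F^1$. Induction on the infection time gives $X\cap D\subset[(A\cap D)\cup J]$. Moreover, $X\cap D$ contains a path of diameter at least $\lambda$ starting at $x'$. By Lemma~\ref{lem:AL}(i), there is $S\subset(A\cap D)\cup J$ such that $[S]$ is connected and has diameter in $[\lambda,C_1\lambda]$. The set $[S]$ lies in the box $D+\Lambda_1$. It also lies in a cube $\Gamma$ of radius $C_1\lambda$ centred at one of its sites.

Choose the vertical axis so that the heights of $[S]$ cover an interval of length $\lambda$. By (G3), the middle half of this interval contains a favourable height $y$. It is at distance at least $\lambda/5$ from the top and the bottom of $D$. Let $\Sigma$ be the slab of heights $y,\dots,y+W-1$. Then $[S]$ contains a path crossing $\Sigma$. We claim that
\begin{equation}\label{eq:near}
\text{every site of }J\cap\Gamma\cap\Sigma\text{ is within distance $C_1^N$ of }A.
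\end{equation}
Given \eqref{eq:near}, condition (F3) implies that no cube of radius $\rho$ contains more than $N'$ sites of $S\cap\Sigma$. This contradicts Lemma~\ref{lem:slab}.

It remains to prove \eqref{eq:near}. Let $z\in J\cap\Gamma\cap\Sigma$, so that $z\in F^1$ for a vertical face $F$. Let $\cC$ be the component of $z$ in $X\cap(F^1\cup F^2)$, and let $\overline\cC$ be its projection onto $F^1$.

\medskip\noindent\textbf{Step 1: the component is small.}
We have $\overline\cC\subset Z$. Indeed, follow a path in $\cC$ from $z$. Each new projected site either belongs to $\cC$ or has three neighbours in $Z$: one in $D$, one in $\cC\cap F^2$, and the previous projected site. Hence $Z$ contains the smallest rectangle $R$ containing $\overline\cC$. By \eqref{eq:face}, both sides of $R$ have fewer than $\nu$ sites. In particular, $R$ does not reach the top or the bottom of $F^1$.

\medskip\noindent\textbf{Step 2: it avoids the edges.}
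Suppose that a site of $\cC$ projects onto an edge of $F^1$. Either its height is outside $[y-2\mu,y+2\mu]$, or it lies in the pillar of that edge. A site of the pillar which is not at one of its ends has only two neighbours outside the pillar. If it belongs to $X$, then by (F1) it has an earlier neighbour in the pillar. Following earlier neighbours, we reach an end of the pillar without leaving $\cC$. In either case, $R$ contains a site of height $y+2\mu$ or $y-2\mu$.

Since $z\in R$, the rectangle $R$ contains a segment of $\mu$ sites of the edge with heights in $[y-2\mu,y+2\mu]$. Consider only these $\mu$ heights. By (F2), column $3$ contains a site of $A$. Its neighbour in column $2$ is then in $Z$, and from there the infection fills columns $2$ and $3$. By (F2) again, it fills columns $4,\dots,\nu$ in turn. Now \eqref{eq:face} gives $F^1\subset Z$, a contradiction.

\medskip\noindent\textbf{Step 3: it is generated locally.}
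By the first two steps, $R$ avoids the boundary of $F^1$. So every site of $\cC$ has only one neighbour outside $F^1\cup F^2$, and every site of $\cC\setminus A$ has two earlier neighbours in $\cC$. Either one of these has the same projection as the site, or they project to two different neighbours of its projection. By induction on the infection time, $\overline\cC$ is contained in the planar closure of the projection of $A\cap\cC$. In particular, $A\cap\cC\ne\varnothing$.

The set $\cC$ lies within distance $\nu$ of $z$. By (F3), the projection of $A\cap\cC$ has at most $N$ sites in any square of radius $C_1^{N+1}$. Lemma~\ref{lem:AL} gives $\diam\overline\cC<C_1^N$, which proves \eqref{eq:near}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} for the cubic model]
Let $\nu'=p^{-1}\log^2n\le e^{3/p}$. Let $\cE$ be the event that the following three properties hold.
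\begin{itemize}
\item Every axis-parallel segment of $\nu'$ sites meets $A$.
\item Every $b_0\times b_0$ square in a coordinate plane contains a filled $\nu'\times\nu'$ square.
\item Every path whose endpoints are at distance at least $b/2$ passes within distance $b_0$ of a good site.
\end{itemize}
The first fails with probability at most $3n^3\exp(-\log^2n)$. By \eqref{eq:filled}, the second fails with probability at most $3n^3\exp(-b_0e^{-4/p})$.

For the third, fix the starting point of the path and tile $\bbZ^3$ by boxes of side $b_0$. The path visits all tiles of some self-avoiding sequence of $b_0/3$ adjacent tiles starting with that of its first site. There are at most $6^{b_0/3}$ such sequences. Each of them contains $cb_0$ tiles whose centres are good independently of each other. By Lemma~\ref{lem:good}, the third property fails with probability at most $n^3e^{-b_0}$. Since $\log n\le e^{1/p}$, we conclude that $\bbP_p(\cE^c)=n^{-\omega(1)}$.

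By the first two properties and the argument for \eqref{eq:face}, every infected box with all sides at least $b_0$ grows by one layer on each face. This proves (P2).

Property (P3) holds with $\cB_x=\varnothing$. Indeed, a cluster of diameter at least $b$ meeting $x+\Lambda_{3b}$ contains a path in $x+\Lambda_{4b}$ whose endpoints are at distance $b/2$. This path passes within distance $b_0$ of a good site, which is also good for $A\cap Q$. By Lemma~\ref{lem:box}, adding a cube of radius $\lambda$ inside $x+\Lambda_H$ creates a seed.

It remains to choose $t_+$ so that $\pi(b)\le1/n$ throughout $[t_-,t_+]$. Suppose that $\pi(b)>1/n$ for some $t=pn^3\in[t_-,t_0]$, and let $Q=\Lambda_{(C_1+6)b}$. By (P3), the origin is ripe for $A\cap Q$ with probability at least $1/(2n)$. To each such configuration on $Q$, add a set $G$ which creates a seed. Any outcome arises from at most $(|Q|+1)^g$ configurations, each at most $p^{-g}$ times as likely. Hence $[A\cap Q]$ contains a seed with probability at least $n^{-1-o(1)}$. The torus contains $n^{3-o(1)}$ disjoint translates of $Q$. By (P2) and \eqref{eq:transfer}, $\tau\le t$ with high probability.

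Let $t_++1$ be the least such $t$, and set $t_+=t_0$ if there is none. Then $t_-\le\tau-1\le t_+$ with high probability, and (P1) holds with $c_0=1$.
\end{proof}

\end{document}
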